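\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sn}{\mathbb S}
\newcommand{\mcM}{\mathsf M}
\newcommand{\mcK}{\mathsf K}
\newcommand{\cD}{\mathcal D}

\title[Higher Neumann eigenvalues]{Sharp bounds for higher Neumann eigenvalues in hyperbolic space}
\author{Claude}
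\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximization of the $k$-th Neumann eigenvalue in $\HH^n$ under a volume constraint, for every $k$ and with no restriction on topology. For $\Omega\subset\HH^2$ and a geodesic disk $B$ we prove
$$
        \frac1{\mu_k(\Omega)}+\frac1{\mu_{k+1}(\Omega)}\ge\frac2{\mu_1(B)}
        \qquad\text{whenever}\qquad
        |\Omega|\ge k|B|+2\pi(k-1).
$$
Thus $k$ equal disks are optimal up to a loss of area $2\pi$ per disk. We also show that, as the area grows, every competitor at least as good is close in measure to $k$ equal disks. In $\HH^3$, $k$ equal balls are asymptotically optimal, uniformly in $k$. For $n\ge4$, the best constant in $\mu_k(\Omega)\le C|\Omega|^{-2/(n-1)}$ is an explicit multiple of the $k$-th conformal eigenvalue of $\Sn^{n-1}$. Finally, in every dimension and for every volume, $k$ equal balls are exactly optimal only for $k\le2$.
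\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}
Call a set $\Omega\subset\HH^n$ \emph{admissible} if it is bounded, open and has Lipschitz boundary. It need not be connected. Its Neumann eigenvalues, repeated according to multiplicity, are
$$
        0=\mu_0(\Omega)\le\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots .
$$
We put
$$
        \mu_k^*(V)=\sup\{\mu_k(\Omega):\Omega\text{ admissible},\ |\Omega|=V\},
$$
and we write $\beta(A)$ for the first nonzero eigenvalue of a geodesic ball of volume $A$. Testing with $k$ disjoint equal balls gives
\begin{equation}\label{eq:k-balls}
        \mu_k^*(V)\ge\beta(V/k).
\end{equation}

For $k=1$, equality in \eqref{eq:k-balls} is the hyperbolic form of the theorem of Szeg\H{o} and Weinberger \cite{Szego,Weinberger}; see \cite{Chavel,AB1995,Xu}. Ashbaugh and Benguria \cite{AB1993} conjectured in $\RR^n$, and Xia and Wang \cite{XiaWang} in the curved space forms, that the ball also minimizes $\sum_{j=1}^n1/\mu_j$. These conjectures were proved by He, Li and Tang \cite{HeLiTang} and by You and Zhang \cite{YouZhang}, respectively. Stability and rank-one symmetric spaces have since been treated in \cite{LiWang,Meng}. All of this work concerns the first eigenspace of the ball.

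For $k=2$, two equal balls are optimal. This is due to Girouard, Nadirashvili and Polterovich \cite{GNP} for simply connected planar domains, to Bucur and Henrot \cite{BucurHenrot} in $\RR^n$, to Freitas and Laugesen \cite{FreitasLaugesen} in $\HH^n$, and to Bucur, Martinet and Nahon \cite{BMN} in $\Sn^n$. The next cases lead to the following question.

\begin{question}\label{q:main}
For $k\ge3$, how large is $\mu_k^*(V)$, and what do the best domains look like?
\end{question}

In the Euclidean plane, computations indicate that the answer depends on $k$ in an irregular way \cite{AntunesFreitas}. In $\HH^n$ there are general bounds for all $k$, due to Strichartz \cite{Strichartz} and to Colbois and Maerten \cite{ColboisMaerten}. In $\HH^2$ one also has $\mu_k(\Omega)|\Omega|\le8\pi k$, by the theorem of Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}. None of these bounds matches \eqref{eq:k-balls}.

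In this paper we answer Question \ref{q:main} in hyperbolic space when the volume per eigenvalue is large. The main result holds for all $k$ in the plane.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\HH^2$ be admissible and let $k\ge1$. If $B$ is a geodesic disk with
$$
        k|B|+2\pi(k-1)\le|\Omega|,
$$
then
\begin{equation}\label{eq:main}
        \frac1{\mu_k(\Omega)}+\frac1{\mu_{k+1}(\Omega)}\ge\frac2{\mu_1(B)},
\end{equation}
where $1/0=\infty$. In particular,
$$
        \beta(V/k)\le\mu_k^*(V)\le\beta(V/k-2\pi)\qquad\text{for }V>2\pi k.
$$
\end{theorem}

The case $k=1$ of \eqref{eq:main} is the inequality of You and Zhang for $\HH^2$. Since $A\beta(A)\to2\pi$ as $A\to\infty$, the theorem shows that $V\mu_k^*(V)/k\to2\pi$ as $V/k\to\infty$, uniformly in $k$. This is half the constant in Weyl's law. As a result, the Neumann inequality conjectured by P\'olya \cite{Polya} holds in $\HH^2$ for arbitrary domains, on an interval of energies that contains $(0,1/4]$. For P\'olya's conjecture on hyperbolic balls, see \cite{DaiZhao}.

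\begin{corollary}\label{cor:polya}
Let $\Omega\subset\HH^2$ be admissible. Then $\mu_k(\Omega)<4\pi k/|\Omega|$ whenever $1\le k\le|\Omega|/(10\pi)$. Consequently
$$
        \#\{j\ge0:\mu_j(\Omega)<\lambda\}>\frac{\lambda|\Omega|}{4\pi}
        \qquad\text{for }0<\lambda\le\frac25 .
$$
\end{corollary}

For fixed $k$ the loss of area disappears in the limit, and the optimal shape can be identified.

\begin{theorem}\label{thm:shape}
Let $n=2$ and fix $k\ge1$. As $V\to\infty$,
$$
        \mu_k^*(V)=\beta(V/k)+o(V^{-2}).
$$
Moreover, let $\Omega_V$ be admissible sets with $|\Omega_V|=V$ and $\mu_k(\Omega_V)\ge\beta(V/k)$. Then there are geodesic disks $B^1,\dots,B^k$ of area $V/k$, depending on $V$, such that
$$
        \bigl|\Omega_V\,\triangle\,(B^1\cup\dots\cup B^k)\bigr|=o(V).
$$
\end{theorem}

Equal balls remain asymptotically optimal in dimension three.

\begin{theorem}\label{thm:three}
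Let $n=3$. There are absolute constants $A_0$ and $C$ such that, for all $k\ge1$ and $A\ge A_0$,
$$
        \frac{4\pi\log A-C}{A}\le\beta(A)\le\mu_k^*(kA)\le\frac{4\pi\log A+C}{A}.
$$
\end{theorem}

In higher dimensions the answer is different. The conformal eigenvalues of the round sphere $(\Sn^d,g_0)$ are defined by
$$
        \Lambda_k(\Sn^d)=\sup_{g\in[g_0]}\lambda_k(g)\operatorname{Vol}(g)^{2/d},
$$
where $\lambda_k(g)$ is the $k$-th nonzero Laplace eigenvalue \cite{ColboisElSoufi}. They are finite by Korevaar's theorem \cite{Korevaar}.

\begin{theorem}\label{thm:high}
Let $n\ge4$, $d=n-1$ and $c_d=d^{1-2/d}/(d-2)$. For every admissible $\Omega\subset\HH^n$ and every $k\ge1$,
\begin{equation}\label{eq:high}
        \mu_k(\Omega)\,|\Omega|^{2/d}\le c_d\,\Lambda_k(\Sn^d).
\end{equation}
The constant is sharp for every $k$, and in fact $V^{2/d}\mu_k^*(V)\to c_d\Lambda_k(\Sn^d)$ as $V\to\infty$. If $n\ge6$ and $k$ is large, then $\lim_{V\to\infty}\mu_k^*(V)/\beta(V/k)>1$.
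\end{theorem}

The last result shows that the loss of area in Theorem \ref{thm:main} cannot be removed. It also shows that the two-ball theorem has no exact analogue for larger $k$.

\begin{theorem}\label{thm:strict}
For all $n\ge2$, $k\ge3$ and $V>0$, the inequality \eqref{eq:k-balls} is strict.
\end{theorem}

We do not determine the exact value of $\mu_k^*(V)$ for any $k\ge3$, nor do we prove that it is attained. The upper bounds above say nothing sharp about the Euclidean regime $V/k\to0$.

\subsection{Proof strategy}
Let $P$ be Weinberger's vector field for the disk $B$, written in the Poincar\'e model. Our trial field is $P\circ\Phi$, where $\Phi$ is a Blaschke product of degree at most $k$. These products are parametrized by a sphere of dimension $2k+1$, so the Borsuk--Ulam theorem makes $P\circ\Phi$ orthogonal to the first $k$ eigenfunctions of $\Omega$.

The map $\Phi$ is conformal and at most $k$-to-one. Its hyperbolic Jacobian $J$ satisfies
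$$
        0\le J\le1,\qquad \int_{\HH^2}(1-J)\,dv\le2\pi(k-1).
$$
Pushing $\Omega$ forward by $\Phi$ therefore produces a density bounded by $k$, and at most $2\pi(k-1)$ of the area is lost. To this density we apply the matrix form of Weinberger's comparison found in \cite{HeLiTang,YouZhang}.

For Theorem \ref{thm:shape} we keep the remainder terms. If two zeros of $\Phi$ stayed at bounded distance, a limiting Steklov problem would produce too many low eigenvalues. Hence the zeros separate, and they become the centers of the $k$ disks.

Some of these ingredients have precedents. The limit $2\pi k$ is the constant in the Steklov inequality of Hersch, Payne and Schiffer \cite{HPS}. Its sharpness and strictness were studied by Girouard--Polterovich \cite{GP} and Fraser--Schoen \cite{FraserSchoen}. The identity for $\int(1-J)\,dv$ is classical; it is the flux quantization for Witten's hyperbolic vortices \cite{Witten}. A topological choice of trial functions for all $k$ was made in one dimension by Bucur, Martinet and Oudet \cite{BMO}.

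For $n\ge3$ we project the volume of $\Omega$ to the boundary at infinity and extend trial functions from there. For $n\ge4$ the constant extension suffices. Dimension three is critical, and we use the heat extension together with a logarithmic energy estimate. Theorem \ref{thm:strict} comes from joining three mutually tangent balls by small necks. A product of three reflections is not the identity, so the first eigenfunctions cannot all be matched across the necks.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the tools. Section \ref{sec:plane} deals with the hyperbolic plane, Section \ref{sec:three} with dimension three, and Section \ref{sec:high} with higher dimensions. Theorem \ref{thm:strict} is proved in Section \ref{sec:strict}. The appendix contains the computations for a single ball.

\section{Common preliminaries}\label{sec:prelim}

We write $s(t)=\sinh t$, and $B_R$ denotes a geodesic ball of radius $R$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

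\subsection{The first eigenspace of a ball}
In polar coordinates $(t,\xi)$, the eigenspace of $\lambda=\mu_1(B_R)$ is spanned by the functions $f(t)\xi_i$, $1\le i\le n$. Here $f>0$ on $(0,R]$ and
\begin{equation}\label{eq:ode}
        (s^{n-1}f')'=\Bigl(\frac{n-1}{s^2}-\lambda\Bigr)s^{n-1}f,
        \qquad f(0)=f'(R)=0;
\end{equation}
see \cite{Chavel,AB1995}. We normalize $f(R)=1$ and put $\eta=s(R)^{-2}$.

\begin{lemma}\label{lem:ball}
Let $A=|B_R|$, so that $\lambda=\beta(A)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f'>0$ on $(0,R)$, $\lambda>(n-1)\eta$, and $\beta$ is strictly decreasing.
\item If $n=2$, then $f(t)/\tanh(t/2)$ is nonincreasing on $(0,R]$, and
$$
        \frac{2\pi}A\le\beta(A)\le\frac{x}{2(1+x)(x-\log(1+x))},
        \qquad x=\frac A{4\pi}.
$$
\item If $n=3$, then $A\beta(A)\ge4\pi\log A-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:ball}.
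\end{proof}

\subsection{A matrix lemma}
The next lemma is due to He, Li and Tang \cite{HeLiTang}; see also \cite{YouZhang}. The symbol $\preceq$ denotes the order of quadratic forms.

\begin{lemma}\label{lem:matrix}
Let $\mcM,\mcK$ be positive definite $2\times2$ matrices, let $Z$ be symmetric with $\tr Z=0$, and let $a,\eta,\lambda>0$. If $\mcM\succeq aI+Z$ and $\mcK\preceq\lambda aI-\eta Z$, then $\tr(\mcK^{-1}\mcM)\ge2/\lambda$.
\end{lemma}

\begin{proof}
The matrix $T=\lambda aI-\eta Z$ is positive definite. If $\pm z$ are the eigenvalues of $Z$, then
$$
        \tr(\mcK^{-1}\mcM)\ge\tr(T^{-1}\mcM)\ge\tr\bigl(T^{-1}(aI+Z)\bigr)
        =\frac{2(\lambda a^2+\eta z^2)}{\lambda^2a^2-\eta^2z^2}\ge\frac2\lambda .\qedhere
$$
\end{proof}

\subsection{Conformal eigenvalues and rough densities}

\begin{lemma}\label{lem:conformal}
Let $d\ge2$, and let $m$ be measurable on $\RR^d$ with $0\le m\le C(1+|x|^2)^{-d}$ and $V=\int m\,dx>0$. For every $\Lambda>\Lambda_k(\Sn^d)$ there is a $(k+1)$-dimensional subspace of $C_c^\infty(\RR^d)$ whose nonzero elements satisfy
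\begin{equation}\label{eq:conformal}
        \int|\nabla\varphi|^2m^{1-2/d}\,dx<\Lambda V^{-2/d}\int\varphi^2m\,dx .
\end{equation}
For $d=2$, the factor $m^{1-2/d}$ is understood to be $1$.
\end{lemma}

\begin{proof}
Stereographic projection turns the two integrals into $\int_{\Sn^d}|\nabla\varphi|^2\sigma^{1-2/d}$ and $\int_{\Sn^d}\varphi^2\sigma$, where $\sigma\ge0$ is bounded and $\int\sigma=V$. For smooth positive $\sigma$, their ratio is the Rayleigh quotient of the metric $\sigma^{2/d}g_0$, which has volume $V$.

Fix $\delta>0$, and approximate $\sigma+\delta$ almost everywhere by smooth, uniformly bounded functions $\sigma_i\ge\delta$. The first $k+1$ normalized eigenfunctions of $\sigma_i^{2/d}g_0$ are bounded in $H^1$. Their weak limits span a $(k+1)$-dimensional subspace of $H^1(\Sn^d)$ on which
$$
        S(\varphi):=\int|\nabla\varphi|^2(\sigma+\delta)^{1-2/d}
        \le\Lambda_k(\Sn^d)V^{-2/d}\int\varphi^2(\sigma+\delta).
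$$
The Poincar\'e inequality $\int\varphi^2\le C\int(|\nabla\varphi|^2+\varphi^2\sigma)$, whose constant is independent of $\delta$, gives
$$
        \delta\int\varphi^2\le C\delta^{2/d}S(\varphi)+C\delta\int\varphi^2\sigma .
$$
Hence, for small $\delta$, every nonzero $\varphi$ in this subspace satisfies $\int\varphi^2\sigma>0$ and \eqref{eq:conformal}. Finally, the smooth functions that vanish near the pole are dense in $H^1(\Sn^d)$.
\end{proof}

\section{The hyperbolic plane}\label{sec:plane}

We identify $\HH^2$ with the unit disk $\DD$, with area element $dv=4(1-|z|^2)^{-2}dx\,dy$. A point at distance $t$ from the origin has modulus $\tanh(t/2)$. In this section $B_R$ is centered at the origin. Dirichlet integrals are conformally invariant, so they may be computed in either the hyperbolic or the Euclidean metric.

Let $F=f$ on $[0,R]$ and $F=1$ on $[R,\infty]$. Weinberger's field is
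$$
        P(w)=F(t)\,\xi,\qquad w=\tanh(t/2)\,\xi,\quad|\xi|=1.
$$
It is an odd Lipschitz map from $\overline\DD$ to $\CC=\RR^2$. We regard $F$ also as a function of $w$. By Lemma \ref{lem:ball},
\begin{equation}\label{eq:F}
        F\text{ is nondecreasing},\qquad F/s\text{ is nonincreasing},\qquad |w|\le F\le1 .
\end{equation}

\subsection{Blaschke products}
A Blaschke product of degree $j$ is a function
$$
        \Phi=e^{i\alpha}\,b_1\cdots b_j,\qquad
        b_l(z)=\frac{z-a_l}{1-\bar a_lz},\qquad a_l\in\DD .
$$
For $j\ge1$ it is a proper map of $\DD$ onto itself of degree $j$, with hyperbolic Jacobian
$$
        J(z)=\frac{|\Phi'(z)|^2(1-|z|^2)^2}{(1-|\Phi(z)|^2)^2}.
$$

\begin{lemma}\label{lem:defect}
If $\Phi$ has degree $j\ge1$, then $J\le1$ and $\int_{\DD}(1-J)\,dv=2\pi(j-1)$.
\end{lemma}

\begin{proof}
The first assertion is the Schwarz--Pick lemma. The function $\Phi$ extends holomorphically across $\partial\DD$, has no critical points there, and commutes with $z\mapsto1/\bar z$. Hence $J$ is smooth and positive near $\partial\DD$, and $J(1/\bar z)=J(z)$. In particular $\partial_rJ=0$ on $\partial\DD$. By the Riemann--Hurwitz formula, $\Phi$ has $j-1$ critical points $z_l$ in $\DD$, counted with multiplicity. For the Euclidean Laplacian we compute
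$$
        \tfrac12\Delta\log J=2\pi\sum_l\delta_{z_l}-\frac{4(1-J)}{(1-|z|^2)^2}.
$$
The lemma follows on integrating over $\DD$.
\end{proof}

\begin{lemma}\label{lem:center}
Let $\Omega$ be admissible, and let $u_0,\dots,u_{k-1}$ be its first $k$ orthonormal eigenfunctions, with $u_0$ constant. There is a Blaschke product $\Phi$ of degree $j$, with $1\le j\le k$, such that
\begin{equation}\label{eq:center}
        \int_\Omega(P\circ\Phi)\,u_i\,dv=0,\qquad i=0,\dots,k-1.
\end{equation}
\end{lemma}

\begin{proof}
Following Schur's algorithm, we attach to each $c\in\Sn^{2k+1}\subset\CC^{k+1}$ a Blaschke product $\Phi_c$ of degree at most $k$. For $k=0$, put $\Phi_c\equiv c$. For $k\ge1$, write $c=(c_0,c')$. Put $\Phi_c\equiv c_0$ if $c'=0$, and otherwise put
$$
        \Phi_c(z)=\frac{c_0+z\,\Phi_{c'/|c'|}(z)}{1+\bar c_0z\,\Phi_{c'/|c'|}(z)} .
$$
We have $|\Phi_c(z)-c_0|\le|c'|^2/(1-|z|)$. By induction on $k$, $\Phi_c(z)$ is therefore jointly continuous on $\Sn^{2k+1}\times\DD$, and $\Phi_{-c}=-\Phi_c$.

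The $k$ integrals in \eqref{eq:center} thus define an odd continuous map $\Sn^{2k+1}\to\CC^k$. It has a zero by the Borsuk--Ulam theorem. The corresponding $\Phi$ is not constant, since otherwise $P\circ\Phi$ would be a nonzero constant and could not be orthogonal to $u_0$.
\end{proof}

For this $\Phi$ we define
$$
        U=P\circ\Phi,\qquad \rho(w)=\frac1k\,\#\{z\in\Omega:\Phi(z)=w\}.
$$
Then $0\le\rho\le1$, and $\rho$ has compact support in $\DD$. By the area formula,
\begin{equation}\label{eq:area}
        \int_\Omega(G\circ\Phi)\,J\,dv=k\int_\DD G\rho\,dv
\end{equation}
for every locally bounded measurable $G$.

\subsection{Proof of the reciprocal inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B=B_R$ and $\lambda=\mu_1(B)$. We may assume that $\mu_k(\Omega)>0$. Let $\mcM$ and $\mcK$ be the mass and stiffness matrices of $\re U$ and $\im U$ on $\Omega$. These two functions are linearly independent, because $\Phi$ is an open map. They are orthogonal to $u_0,\dots,u_{k-1}$. Hence $\mcM$ and $\mcK$ are positive definite, and the eigenvalues of $\mcM^{-1}\mcK$, in increasing order, are at least $\mu_k(\Omega)$ and $\mu_{k+1}(\Omega)$. Therefore
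\begin{equation}\label{eq:ritz}
        \frac1{\mu_k(\Omega)}+\frac1{\mu_{k+1}(\Omega)}\ge\tr(\mcK^{-1}\mcM).
\end{equation}

Since $\Phi$ is conformal and $J\le1$, \eqref{eq:area} gives
$$
        \frac{\mcM}k\succeq\int\rho\,F^2\,\xi\otimes\xi\,dv,
        \qquad
        \frac{\mcK}k=\int\rho\Bigl(F'^2\,\xi\otimes\xi+\frac{F^2}{s^2}(I-\xi\otimes\xi)\Bigr)dv .
$$
If $\rho$ is replaced by $1_B$, these two integrals become $aI$ and $\lambda aI$, with $a>0$. Set $\sigma=\rho-1_B$. By \eqref{eq:area}, Lemma \ref{lem:defect} and the hypothesis,
$$
        e:=\int\sigma\,dv=\frac1k\int_\Omega J\,dv-|B|
        \ge\frac{|\Omega|-2\pi(k-1)}k-|B|\ge0 .
$$
Write $\int\sigma\,\xi\otimes\xi\,dv=Z+\frac e2I$, so that $\tr Z=0$.

We have $\sigma\le0$ in $B$ and $\sigma\ge0$ outside $B$. Together with \eqref{eq:F}, this yields
$$
        \sigma F^2\ge\sigma,\qquad\sigma F'^2\le0,\qquad\sigma F^2/s^2\le\eta\sigma .
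$$
Since $\eta<\lambda$, it follows that
$$
        \frac{\mcM}k\succeq\Bigl(a+\frac e2\Bigr)I+Z,
        \qquad
        \frac{\mcK}k\preceq\lambda aI+\eta\Bigl(\frac e2I-Z\Bigr)
        \preceq\lambda\Bigl(a+\frac e2\Bigr)I-\eta Z .
$$
Lemma \ref{lem:matrix} and \eqref{eq:ritz} now give \eqref{eq:main}. In particular $\mu_k(\Omega)\le\mu_1(B)$, and we may take $|B|=|\Omega|/k-2\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polya}]
Write $|\Omega|/k-2\pi=4\pi x$, so that $x\ge2$. Theorem \ref{thm:main} and Lemma \ref{lem:ball}(ii) give
$$
        \frac{\mu_k(\Omega)|\Omega|}{4\pi k}\le\frac{x(x+1/2)}{2(1+x)(x-\log(1+x))}.
$$
The right-hand side is less than $1$ exactly when
$$
        x^2+\tfrac32x-2(1+x)\log(1+x)>0 .
$$
This expression equals $7-6\log3>0$ at $x=2$, and its derivative $2x-\frac12-2\log(1+x)$ is positive for $x\ge2$. This proves the first assertion.

Now let $0<\lambda\le2/5$ and $k=\lfloor\lambda|\Omega|/4\pi\rfloor$. Then $k\le|\Omega|/(10\pi)$, so $\mu_k(\Omega)<\lambda$; for $k=0$ this is trivial. Hence at least $k+1$ eigenvalues lie below $\lambda$.
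\end{proof}

\subsection{The remainder}\label{sec:remainder}
We turn to Theorem \ref{thm:shape}. For the rest of this section $k$ is fixed, and $\Omega$ runs through a sequence of admissible sets with
$$
        |\Omega|=V\to\infty,\qquad\mu_k(\Omega)\ge\lambda:=\beta(V/k).
$$
It suffices to prove each limit along a subsequence. Choose $R$ with $|B_R|=V/k$, and define $P,\Phi,U,\rho$ accordingly. Note that $\lambda V\to2\pi k$ and $\eta\ge cV^{-2}$. Put
$$
        q(u)=\int_\Omega(|\nabla u|^2-\lambda|u|^2)\,dv,
        \qquad
        \delta=\int_\DD(1-J)(1-|\Phi|^2)\,dv\le2\pi(k-1).
$$

\begin{lemma}\label{lem:remainder}
With $\gamma=F^2/s^2-\eta$, we have
\begin{equation}\label{eq:remainder}
        0\le(\mu_k(\Omega)-\lambda)\int_\Omega|U|^2dv\le q(U)
        \le\lambda\delta-k\int|\rho-1_{B_R}|\,|\gamma|\,dv .
\end{equation}
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eq:center}. For the third, let $g=F'^2+F^2/s^2-\lambda F^2$. Then $\int_{B_R}g\,dv=0$ and $g(R)=\eta-\lambda$. Moreover $g-g(R)\ge\gamma\ge0$ in $B_R$, and $g-g(R)=\gamma\le0$ outside. Using \eqref{eq:area} and the identity $k\int\rho\,dv=V-\int_\Omega(1-J)\,dv$, we find
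\begin{align*}
        q(U)&=k\int\rho g\,dv-\lambda\int_\Omega(1-J)|U|^2dv\\
        &=k\int(\rho-1_{B_R})(g-g(R))\,dv
        +\int_\Omega(1-J)\bigl(\lambda-\eta-\lambda|U|^2\bigr)dv .
\end{align*}
The last integral is at most $\lambda\delta$, because $|U|\ge|\Phi|$ by \eqref{eq:F}.
\end{proof}

By Lemma \ref{lem:ball}(ii),
\begin{equation}\label{eq:gamma}
        \gamma(t)\ge\eta\Bigl(\frac{(1+\cosh R)^2}{(1+\cosh t)^2}-1\Bigr)\quad(t\le R),
        \qquad
        \gamma(t)=s(t)^{-2}-\eta\quad(t\ge R).
\end{equation}
Thus $\gamma$ is bounded below by a positive constant on each compact subset of $\DD$, for large $V$. Since $\lambda\delta\to0$, \eqref{eq:remainder} shows that $q(U)\to0$ and that $\rho\to1$ in $L^1_{\rm loc}(\DD)$. Consequently $\Phi$ has degree exactly $k$ for large $V$, and
\begin{equation}\label{eq:outside}
        \int_{\DD\setminus\Omega}|\nabla\Phi|^2dv=2k\int_\DD(1-\rho)\,dx\,dy\longrightarrow0 .
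\end{equation}

\begin{lemma}\label{lem:steklov}
Let $u$ be a real Lipschitz function on $\overline\DD$. Then
$$
        q(u)\le\int_\DD|\nabla u|^2dv-\int_{\partial\DD}|\Phi'|\,u^2\,|dz|+o(1),
$$
uniformly over all $u$ for which $\sup|u|$ and $\int_\DD|\nabla u|^2dv$ are bounded by a fixed constant.
\end{lemma}

\begin{proof}
We first show that $P$ tends to the identity map. Its Dirichlet integral is
$$
        \lambda\int_{B_R}F^2dv+2\pi\int_R^\infty\frac{dt}{s(t)}\le2\pi+o(1).
$$
The identity is harmonic, has the same boundary values as $P$, and has Dirichlet integral $2\pi$. Hence $\|\nabla(P-w)\|_{L^2(\DD)}\to0$. Write $P-w=G(r)\xi$, where $r=|w|$. Then
$$
        G(r)^2\le\int_0^1\bigl(rG'^2+G^2/r\bigr)\,dr=\frac1{2\pi}\|\nabla(P-w)\|_{L^2(\DD)}^2 ,
$$
so the convergence is also uniform. It follows that $U-\Phi\to0$ both uniformly and in the Dirichlet seminorm.

Let $\varphi=\Phi u^2$; it is bounded and has bounded Dirichlet integral. Let $\varphi^\perp$ be its projection in $L^2(\Omega)$ onto the orthogonal complement of $u_0,\dots,u_{k-1}$. The Hermitian form $q$ is nonnegative on this complement, so
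$$
        |q(U,\varphi)|^2=|q(U,\varphi^\perp)|^2\le q(U)\,q(\varphi^\perp)
        \le q(U)\int_\Omega|\nabla\varphi|^2dv\longrightarrow0 .
$$
As $\lambda V$ is bounded, also $q(\Phi,\varphi)\to0$. By \eqref{eq:outside} and Green's formula,
$$
        \lambda\int_\Omega u^2dv\ge\lambda\int_\Omega|\Phi|^2u^2dv
        =\re\int_\DD\nabla\Phi\cdot\nabla\bar\varphi\,dv+o(1)
        =\int_{\partial\DD}|\Phi'|\,u^2\,|dz|+o(1).
$$
In the last step we used that $\partial_r\Phi=|\Phi'|\Phi$ on $\partial\DD$.
\end{proof}

\subsection{Separation of the zeros}

\begin{lemma}\label{lem:index}
Let $\Psi$ be a Blaschke product of degree $j\ge1$. The form
$$
        S_\Psi(u)=\int_\DD|\nabla u|^2dx\,dy-\int_{\partial\DD}|\Psi'|\,u^2\,|dz|
$$
on the Euclidean Sobolev space $H^1(\DD)$ has negative index at least $1$ if $j=1$, and at least $j+1$ if $j\ge2$.
\end{lemma}

\begin{proof}
For $j=1$, use the constants. Let $j\ge2$. Then $\Psi$ has a critical point $z_0$. After multiplying $\Psi$ by a unimodular constant, we may assume that $u=\re\Psi$ vanishes at $z_0$. The function $u$ lies in the kernel of $S_\Psi$.

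By the maximum principle, the zero set of $u$ is a finite graph without cycles. Its leaves are the $2j$ simple zeros of $u$ on $\partial\DD$. Each of its trees has at least two leaves, and the tree through $z_0$ has at least four. Hence there are at most $j-1$ trees, and they cut $\DD$ into at least $2j-(j-1)+1=j+2$ regions.

The restrictions of $u$ to $j+1$ of these regions, extended by zero, span a $(j+1)$-dimensional space on which $S_\Psi$ vanishes. Suppose that the index is at most $j$. Then some nonzero element of this space is $S_\Psi$-orthogonal to a maximal negative subspace, and so it belongs to the kernel of $S_\Psi$. It is therefore harmonic. This is impossible, because it vanishes on an open set.
\end{proof}

\begin{lemma}\label{lem:separation}
The zeros $a_1,\dots,a_k$ of $\Phi$ satisfy $d(a_i,a_l)\to\infty$ for $i\ne l$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which each distance $d(a_i,a_l)$ either stays bounded or tends to infinity. This divides the zeros into clusters, of sizes $j_\alpha$ with $\sum j_\alpha=k$. Suppose that some $j_\alpha\ge2$.

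For each cluster choose an automorphism $T_\alpha$ of $\DD$ that moves one of its zeros to the origin. Along a further subsequence, the image of this cluster converges to the zero set of a Blaschke product $\Psi_\alpha$ of degree $j_\alpha$. The images of the other zeros converge to points of a finite set $Z_\alpha\subset\partial\DD$.

Smooth functions on $\overline\DD$ that vanish near $Z_\alpha$ are dense in $H^1(\DD)$. By Lemma \ref{lem:index}, there are finite-dimensional spaces $X_\alpha$ of such functions, with $\sum\dim X_\alpha\ge k+1$, such that $S_{\Psi_\alpha}$ is negative definite on $X_\alpha$. For $\alpha\ne\alpha'$, the maps $T_{\alpha'}\circ T_\alpha^{-1}$ converge to a point of $Z_{\alpha'}$, uniformly on compact subsets of $\overline\DD\setminus Z_\alpha$. Hence, for large $V$, the functions $\varphi_\alpha\circ T_\alpha$ with $\varphi_\alpha\in X_\alpha$ have pairwise disjoint supports.

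The measure $|\Phi'|\,|dz|$ on $\partial\DD$ is $2\pi$ times the sum of the harmonic measures at $a_1,\dots,a_k$. By conformal invariance and Lemma \ref{lem:steklov},
$$
        q\Bigl(\sum_\alpha\varphi_\alpha\circ T_\alpha\Bigr)
        \le\sum_\alpha S_{\Psi_\alpha}(\varphi_\alpha)+o(1),
$$
uniformly on the unit sphere of $\bigoplus X_\alpha$. So, for large $V$, the form $q$ is negative definite on a space of dimension $k+1$. This contradicts $\mu_k(\Omega)\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
We first show that $\delta\to0$. Since $1-|\Phi|^2\le\sum_i(1-|b_i|^2)$, it is enough to estimate $\int(1-J)(1-|b_i|^2)\,dv$ for each $i$. Apply an isometry so that $a_i=0$. By Lemma \ref{lem:separation}, $\Phi$ then converges along subsequences to a rotation, locally uniformly. Thus $J\to1$ locally uniformly, and Lemma \ref{lem:defect} gives
$$
        \limsup\int_\DD(1-J)(1-|z|^2)\,dv\le2\pi(k-1)(1-r^2)
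        \qquad\text{for every }r<1.
$$
Hence $\delta\to0$.

We have $\int_\Omega|U|^2dv\ge k\int\rho F^2dv\ge cV$, because $k\int\rho\,dv\ge V-2\pi(k-1)$ and $F\ge1/2$ outside a fixed disk. So \eqref{eq:remainder} gives $\mu_k(\Omega)-\lambda=o(V^{-2})$. In view of \eqref{eq:k-balls}, this is the first assertion.

Fix $\varepsilon\in(0,1)$. By \eqref{eq:gamma}, $|\gamma|\ge c_\varepsilon V^{-2}$ wherever $|t-R|\ge\varepsilon$. The remaining annulus has area at most $C\varepsilon V$. Hence \eqref{eq:remainder} implies
$$
        \int|\rho-1_{B_R}|\,dv\le C_\varepsilon\delta V+C\varepsilon V ,
$$
and the left-hand side is therefore $o(V)$. Let $L=\Phi^{-1}(B_R)$. By the area formula and Lemma \ref{lem:defect},
$$
        |\Omega\triangle L|\le k\int|\rho-1_{B_R}|\,dv+2\pi(k-1)=o(V),
        \qquad |L|\le V+2\pi(k-1).
$$

Let $B^i$ be the disk of radius $R$ centered at $a_i$. Then $B^i\subset L$, since $|\Phi|\le|b_i|$. If $p$ is the midpoint of $a_i$ and $a_l$, then
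$$
        \cosh d(z,a_i)+\cosh d(z,a_l)=2\cosh d(a_i,p)\cosh d(z,p).
$$
It follows that $|B^i\cap B^l|\le2\pi\cosh R/\cosh d(a_i,p)=o(V)$ for $i\ne l$. Thus $\bigcup B^i$ is a subset of $L$ of area $V-o(V)$, and the second assertion follows.
\end{proof}

\section{The three-dimensional case}\label{sec:three}

We use the half-space model $\{(x,y):x\in\RR^2,\ y>0\}$ and put $\tau=y^2$, so that $dv=dx\,d\tau/(2\tau^2)$. In this section $\nabla$ and $\Delta$ act on $x$ only. For real $\varphi\in C_c^\infty(\RR^2)$, set
$$
        u=e^{\tau\Delta}\varphi,\qquad W=|\nabla u|^2,\qquad H=|\nabla^2u|,
        \qquad\cD=\int|\nabla\varphi|^2dx .
$$
Double integrals are taken over $\RR^2\times(0,\infty)$ with respect to $dx\,d\tau$. We shall use the standard relations
\begin{equation}\label{eq:heat}
        \partial_\tau W=\Delta W-2H^2,\qquad|\nabla W|\le2\sqrt W H,
        \qquad\iint H^2=\iint(\Delta u)^2=\frac{\cD}2 .
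\end{equation}

\subsection{A logarithmic energy estimate}

\begin{lemma}\label{lem:log}
Let $\delta>0$ and $b=u^2+\delta$. There is an absolute constant $C$ such that
$$
        \iint\frac{W^2}{\varepsilon b+\tau W}\le\Bigl(\log\frac1\varepsilon+C\Bigr)\cD
        \qquad\text{for }0<\varepsilon<1 .
$$
\end{lemma}

\begin{proof}
Put $\zeta=\tau W/b$, $N=b+\tau W$ and $K=\iint W^2/N$. The last quantity is finite because $b\ge\delta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
        \iint\frac{WH}{\sqrt N}\le\sqrt{K\cD}.
\end{equation}

Let $\Theta$ be a bounded smooth function on $[0,\infty)$ with $\Theta\ge0$ and $|\zeta\Theta'|+|\zeta^2\Theta''|\le3/(1+\zeta)$. We claim that
\begin{equation}\label{eq:bellman}
        -\iint\frac{W^2}b\,\Theta'(\zeta)\le\Theta(0)\cD+C\bigl(\cD+\sqrt{K\cD}\bigr).
\end{equation}
Let $\Xi=\Theta+\zeta\Theta'$, so that $\Xi\ge-3$ and $|\zeta\Xi'|\le6/(1+\zeta)$. Then
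$$
        \partial_\tau\bigl(W\Theta(\zeta)\bigr)
        =\frac{W^2}b\Theta'+\Xi\,(\Delta W-2H^2)-\frac{2uW\Delta u}b\,\zeta\Theta' .
$$
The integral of the left-hand side is $-\Theta(0)\cD$. On the right, $-2\Xi H^2\le6H^2$, and the last term is bounded in absolute value by $CWH/\sqrt N$. We integrate $\Xi\Delta W$ by parts in $x$ and use
$$
        |\nabla\Xi\cdot\nabla W|
        \le|\zeta\Xi'|\Bigl(\frac{|\nabla W|^2}W+\frac{|\nabla b|\,|\nabla W|}b\Bigr)
        \le C\Bigl(H^2+\frac{WH}{\sqrt N}\Bigr);
$$
the left-hand side vanishes where $W=0$. Now \eqref{eq:heat} and \eqref{eq:CS} give \eqref{eq:bellman}.

Next we bound $K$. A direct computation gives
$$
        \operatorname{div}\Bigl(\frac{uW\nabla u}N\Bigr)
        =\frac{W^2}N-\frac{2u^2W^2}{N^2}+O\Bigl(\frac{WH}{\sqrt N}\Bigr).
$$
Integrating, we get $K\le2\iint bW^2/N^2+C\sqrt{K\cD}$. The integral here is the left-hand side of \eqref{eq:bellman} for $\Theta=1/(1+\zeta)$. Thus $K\le C(\cD+\sqrt{K\cD})$, and so $K\le C\cD$.

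Finally take $\Theta=\log\frac{1+\zeta}{\varepsilon+\zeta}$. It satisfies $|\zeta\Theta'|\le1/(1+\zeta)$ and $|\zeta^2\Theta''|\le2/(1+\zeta)$. Moreover $\Theta(0)=\log(1/\varepsilon)$ and
$$
        -\frac{W^2}b\,\Theta'=\frac{W^2}{\varepsilon b+\tau W}-\frac{W^2}N .
$$
The lemma follows from \eqref{eq:bellman}.
\end{proof}

\subsection{Proof in the three-dimensional case}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The first two inequalities are Lemma \ref{lem:ball}(iii) and \eqref{eq:k-balls}. For the third, let $|\Omega|=kA$ with $A>1$. The hyperbolic mass and energy of $u$ on $\Omega$ are
$$
        M=\int_\Omega u^2dv,\qquad E=\int_\Omega\bigl(\tau W+4\tau^2(\Delta u)^2\bigr)dv .
$$
We have $\tau W\le\varepsilon b+\tau^2W^2/(\varepsilon b+\tau W)$. Apply Lemma \ref{lem:log} with $\varepsilon=1/A$, use \eqref{eq:heat} for the term containing $\Delta u$, and let $\delta\to0$. The result is
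\begin{equation}\label{eq:E}
        E\le\frac MA+\Bigl(\frac12\log A+C\Bigr)\cD .
\end{equation}

Let $p_\tau$ be the heat kernel of $\RR^2$, and define
$$
        m(x')=\int_\Omega p_\tau(x-x')\,dv(x,y).
$$
This function has Gaussian decay. It satisfies $\int m=kA$ and $\int\varphi^2m=\int_\Omega e^{\tau\Delta}(\varphi^2)\,dv$. By Duhamel's formula and Jensen's inequality,
$$
        Q:=e^{\tau\Delta}(\varphi^2)-u^2-2\tau W
        =2\int_0^\tau\bigl(e^{(\tau-r)\Delta}W(\cdot,r)-W(\cdot,\tau)\bigr)dr\ge0 .
$$
By Plancherel's theorem,
$$
        \int_{\HH^3}Q\,dv=\cD\int_0^\infty\frac{1-(1+r)e^{-r}}{r^2}\,dr=\cD .
$$
Hence $\int\varphi^2m\le M+2E+\cD$.

The theorem of \cite{KNPP} states that $\Lambda_k(\Sn^2)=8\pi k$ for all $k$. Put $\kappa=8\pi/A+1/A^2$. Lemma \ref{lem:conformal} provides a $(k+1)$-dimensional space of functions $\varphi$ with $\cD\le\kappa\int\varphi^2m$. For large $A$, these functions satisfy
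\begin{equation}\label{eq:D}
        \cD\le\frac\kappa{1-\kappa}\,(M+2E).
\end{equation}
In particular, $\varphi\mapsto u|_\Omega$ is injective on this space. Substituting \eqref{eq:D} into \eqref{eq:E}, we obtain
$$
        E\le\frac{4\pi\log A+C}A\,M+\frac{C\log A}A\,E .
$$
For $A\ge A_0$ the last term can be absorbed, at the cost of increasing the constant in the first term. The min-max principle completes the proof.
\end{proof}

\section{The higher-dimensional case}\label{sec:high}

Throughout this section $d=n-1\ge3$.

\begin{proposition}\label{prop:upper}
Every admissible $\Omega\subset\HH^n$ satisfies \eqref{eq:high}.
\end{proposition}

\begin{proof}
In the half-space model, put
$$
        m(x)=\int_0^\infty1_\Omega(x,y)\,y^{-d-1}dy,
        \qquad
        a(x)=\int_0^\infty1_\Omega(x,y)\,y^{1-d}dy .
$$
The function $m$ is bounded, has compact support, and satisfies $\int m=|\Omega|$. Since $y^2$ is increasing, the value of $a(x)$ for given $m(x)$ is largest when the vertical slice is a half-line $(Y,\infty)$. In that case $m=Y^{-d}/d$ and $a=Y^{2-d}/(d-2)$. Thus $a\le c_d\,m^{1-2/d}$.

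The function $u(x,y)=\varphi(x)$ has mass $\int\varphi^2m\,dx$ and energy $\int|\nabla\varphi|^2a\,dx$ on $\Omega$. Lemma \ref{lem:conformal} and the min-max principle now give \eqref{eq:high}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $g=e^{2\omega}g_0$ be a smooth metric on $\Sn^d$, and let
$$
        \Omega_R=\{(t,\xi):0\le t<R+\omega(\xi)\}\subset\HH^n .
$$
Then $\liminf_{R\to\infty}\mu_k(\Omega_R)|\Omega_R|^{2/d}\ge c_d\,\lambda_k(g)\operatorname{Vol}(g)^{2/d}$.
\end{proposition}

\begin{proof}
Put $T=e^R/2$ and $r=t-R$. Then $s(t)/T\to e^r$ locally uniformly, and $T^{-d}|\Omega_R|\to\operatorname{Vol}(g)/d$. By Proposition \ref{prop:upper}, $T^2\mu_k(\Omega_R)$ is bounded. Pass to a subsequence along which it converges to its lower limit $\ell$.

Let $u=u_R$ be one of the first $k+1$ eigenfunctions, normalized by $\int u^2dv=T^d$. Its energy is $O(T^{d-2})$. Let $\tilde u(\xi)=u(R+\omega(\xi),\xi)$ be its boundary trace. Since $(s^d)'\ge d\,s^d$, integration by parts along each ray gives
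\begin{equation}\label{eq:hardy}
        \int_{\Omega_R}(u-\tilde u)^2dv\le\frac4{d^2}\int_{\Omega_R}(\partial_tu)^2dv=O(T^{d-2}).
\end{equation}
On each fixed cylinder $\{-r_0<r<\omega(\xi)\}$, the functions $u_R$ are bounded in $H^1$, and $\partial_ru_R\to0$ in $L^2$. Along a subsequence they converge to a function $\varphi(\xi)$, weakly in $H^1$ and strongly in $L^2$, on all these cylinders. By \eqref{eq:hardy}, $\tilde u\to\varphi$ in $L^2(\Sn^d)$. Consequently
$$
        T^{-d}\int_{\Omega_R}u^2dv\to\frac1d\int_{\Sn^d}\varphi^2e^{d\omega},
        \qquad
        \liminf T^{2-d}\int_{\Omega_R}|\nabla u|^2dv\ge\frac1{d-2}\int_{\Sn^d}|\nabla\varphi|^2e^{(d-2)\omega}.
$$
The same statements hold for every fixed linear combination of the first $k+1$ eigenfunctions. The limits therefore span a $(k+1)$-dimensional space on which the Rayleigh quotient of $g$ is at most $(d-2)\ell/d$. Thus $\ell\ge d\,\lambda_k(g)/(d-2)$, which is the assertion.
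\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
The volume of $\Omega_R$ takes all large values. Hence Propositions \ref{prop:upper} and \ref{prop:lower} give \eqref{eq:high} and the limit of $V^{2/d}\mu_k^*(V)$. Since $\beta=\mu_1^*$, it follows that
$$
        \lim_{V\to\infty}\frac{\mu_k^*(V)}{\beta(V/k)}=\frac{\Lambda_k(\Sn^d)}{k^{2/d}\Lambda_1(\Sn^d)} .
$$
By El Soufi and Ilias \cite{ElSoufiIlias}, $\Lambda_1(\Sn^d)=d\,|\Sn^d|^{2/d}$. Let $\omega_d$ be the volume of the unit ball of $\RR^d$, so that $\omega_d|\Sn^d|=2(2\pi)^d/d!$. Weyl's law for $g_0$ then gives
$$
        \liminf_{k\to\infty}\Bigl(\frac{\Lambda_k(\Sn^d)}{k^{2/d}\Lambda_1(\Sn^d)}\Bigr)^{d/2}
        \ge\frac{(2\pi)^d}{\omega_d\,|\Sn^d|\,d^{d/2}}=\frac{d!}{2\,d^{d/2}} .
$$
The last quantity exceeds $1$ for $d=5$, and it increases with $d$ from there on.
\end{proof}

\section{Three tangent balls}\label{sec:strict}

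Fix $A=V/k$ and $\lambda=\beta(A)$. Let $B^1,B^2,B^3\subset\HH^n$ be pairwise tangent balls of volume $A$, with centers $p_1,p_2,p_3$. Let $r_{ij}$ be the reflection that exchanges $p_i$ and $p_j$. Below, $ij$ runs through $12,23,31$. The three mirrors share a totally geodesic subspace of codimension two. So $r_{31}r_{23}r_{12}$ is a reflection, and since it exchanges $p_2$ and $p_3$,
\begin{equation}\label{eq:reflections}
        r_{31}r_{23}r_{12}=r_{23}.
\end{equation}

Let $E_i$ be the eigenspace of $\lambda$ on $B^i$. For $\varphi=(\varphi_1,\varphi_2,\varphi_3)\in E_1\oplus E_2\oplus E_3$, put
$$
        |\varphi|^2=\sum_i\|\varphi_i\|_{L^2}^2,
        \qquad
        \mathcal G(\varphi)=\sum_{ij}\|\varphi_j\circ r_{ij}-\varphi_i\|_{L^2(B^i)}^2 .
$$

\subsection{The effect of the necks}
In Fermi coordinates $(x,t)$ about the mirror of $r_{ij}$, centered at the point of tangency, the two spheres are locally the graphs $t=\pm h(x)$ with $0\le h\le C|x|^2$. Let
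$$
        N_{ij}=\{(x,t):|x|<\varepsilon,\ |t|\le h(x)\},
$$
and let $\Omega_\varepsilon$ be the union of the three balls and the three necks $N_{ij}$. It is admissible, and its volume is $3A+O(\varepsilon^{n+1})$.

Let $u\in H^1(\Omega_\varepsilon)$ have mean zero on each $B^i$. Write $u=\varphi_i+w_i$ on $B^i$, with $\varphi_i\in E_i$ and $w_i\perp E_i$. Put
$$
        \mathcal R(u)=\sum_i\|w_i\|_{H^1(B^i)}^2+\sum_{ij}\int_{N_{ij}}|\nabla u|^2dv,
        \qquad
        q(u)=\int_{\Omega_\varepsilon}(|\nabla u|^2-\lambda u^2)\,dv .
$$

\begin{lemma}\label{lem:neck}
For small $\varepsilon$, we have $\|u\|_{L^2}^2\le C(|\varphi|^2+\mathcal R(u))$ and
$$
        q(u)\ge c\,\mathcal R(u)+c\,\varepsilon^n\mathcal G(\varphi)-C\varepsilon^{n+1}|\varphi|^2 .
$$
\end{lemma}

\begin{proof}
Let $\Gamma\subset\partial B^i$ be the cap that bounds $N_{ij}$; its radius is comparable to $\varepsilon$. The neck has thickness $O(\varepsilon^2)$. Integration in $t$ and the trace inequality on $B^i$ give
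$$
        \int_{N_{ij}}u^2dv\le C\varepsilon^2\int_\Gamma u^2+C\varepsilon^4\int_{N_{ij}}|\nabla u|^2dv
        \le C\varepsilon^{n+1}|\varphi|^2+C\varepsilon^2\mathcal R(u).
$$
This proves the first assertion. By the spectral gap above $\lambda$, the ball $B^i$ contributes at least $c\|w_i\|_{H^1}^2$ to $q(u)$. Hence $q(u)\ge c\mathcal R(u)-C\varepsilon^{n+1}|\varphi|^2$. It remains to show that $\varepsilon^n\mathcal G(\varphi)\le C\mathcal R(u)$.

Put $\psi=\varphi_j\circ r_{ij}-\varphi_i$ and $w=w_j\circ r_{ij}-w_i$. On $\Gamma$, the function $\psi+w$ is the increment of $u$ across the neck. Therefore
$$
        \|\psi+w\|_{L^2(\Gamma)}^2\le C\varepsilon^2\mathcal R(u).
$$
The trace inequality on $B^i$, and the trace--Poincar\'e inequality at scale $\varepsilon$, give
$$
        \|w\|_{L^2(\Gamma)}^2\le C\mathcal R(u),
        \qquad
        \inf_{a\in\RR}\|w-a\|_{L^2(\Gamma)}^2\le C\varepsilon\mathcal R(u).
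$$
On $\partial B^i$ we have $\psi=v\cdot\xi$ for some $v\in\RR^n$. Split $v$ into its component $v_0$ along the axis of $\Gamma$ and the orthogonal component $v'$. By the rotational symmetry of $\Gamma$,
$$
        \varepsilon^{n-1}|v_0|^2\le C\|\psi\|_{L^2(\Gamma)}^2\le C\mathcal R(u),
        \qquad
        \varepsilon^{n+1}|v'|^2\le C\inf_{a\in\RR}\|\psi-a\|_{L^2(\Gamma)}^2\le C\varepsilon\mathcal R(u).
$$
Hence $\varepsilon^n|v|^2\le C\mathcal R(u)$, as required.
\end{proof}

\subsection{Proof of strictness}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
The necks do not raise the modes with $\mathcal G(\varphi)=0$, so we raise these by deforming $B^1$. If $\mathcal G(\varphi)=0$, then $\varphi_1$ determines $\varphi$, and $\varphi_1\circ r_{23}=\varphi_1$ by \eqref{eq:reflections}. Writing $\varphi_1=f(t)\,v\cdot\xi$, this says that $v\perp\xi_0$, where $\xi_0$ is a unit normal at $p_1$ to the mirror of $r_{23}$. The point $\xi_0\in\partial B^1$ is not a point of tangency.

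Choose a smooth, compactly supported vector field $X$ that vanishes near $\overline{B^2}\cup\overline{B^3}$ and has $X\cdot\nu=\chi_+-\chi_-$ on $\partial B^1$. Here $\chi_\pm\ge0$ have integral $1$, the function $\chi_-$ is fixed, and $\chi_+$ is supported close to $\xi_0$. On $\partial B^1$,
$$
        |\nabla\varphi_1|^2-\lambda\varphi_1^2=\eta|v|^2-(\eta+\lambda)(v\cdot\xi)^2 .
$$
Hence the Hadamard form is
$$
        \mathcal H(\varphi):=\int_{\partial B^1}(|\nabla\varphi_1|^2-\lambda\varphi_1^2)\,X\cdot\nu
        =(\eta+\lambda)\int_{\partial B^1}(v\cdot\xi)^2(\chi_--\chi_+).
$$
If $\chi_+$ is sufficiently concentrated, then $\mathcal H$ is positive definite on the kernel of $\mathcal G$. Let $c$ be the constant in Lemma \ref{lem:neck}. We can then fix $\delta>0$ so small that $c\,\mathcal G+\delta\mathcal H$ is positive definite on $E_1\oplus E_2\oplus E_3$.

Let $\Omega_\varepsilon'$ be the image of $\Omega_\varepsilon$ under the flow of $X$ at time $\tau=\delta\varepsilon^n$. Its volume is $3A+O(\varepsilon^{n+1})$, since $X\cdot\nu$ has mean zero. Pull the form $\int(|\nabla u|^2-\lambda u^2)\,dv$ on $\Omega_\varepsilon'$ back to $\Omega_\varepsilon$. The result is
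$$
        q_\tau(u)=q(u)+\tau\dot q(u)+O(\tau^2)\|u\|_{H^1(B^1)}^2 ,
$$
where $\dot q$ is a fixed bounded quadratic form on $H^1(B^1)$. Hadamard's formula gives $\dot q(\varphi_1)=\mathcal H(\varphi)$. The terms of $\tau\dot q(u)$ that contain $w_1$ are bounded by $\frac c2\mathcal R(u)+C\tau^2|\varphi|^2$. By Lemma \ref{lem:neck},
$$
        q_\tau(u)\ge\frac c4\mathcal R(u)
        +\varepsilon^n\bigl(c\,\mathcal G+\delta\mathcal H\bigr)(\varphi)-C\varepsilon^{n+1}|\varphi|^2
        \ge c'\varepsilon^n\|u\|_{L^2}^2
$$
for small $\varepsilon$. This holds on a subspace of codimension three, so $\mu_3(\Omega_\varepsilon')\ge\lambda+c''\varepsilon^n$.

Now flow for a time $O(\varepsilon^{n+1})$ along a fixed vector field with nonzero flux through $\partial B^1$, again vanishing near the other two balls. In this way we can make the volume exactly $3A+(k-3)\varepsilon^{n+1}$. The eigenvalue $\mu_3$ changes by $O(\varepsilon^{n+1})$, so it still exceeds $\lambda$. Finally, add $k-3$ distant balls, each of volume $A-\varepsilon^{n+1}$. By Lemma \ref{lem:ball}(i), their first nonzero eigenvalue exceeds $\lambda$. The union has volume $V$ and has at most $k$ eigenvalues in $[0,\lambda]$. Thus $\mu_k^*(V)>\lambda$.
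\end{proof}

The same proof applies in $\RR^n$, with $s(t)=t$. There, too, $k$ equal balls never maximize $\mu_k$ when $k\ge3$.

\appendix

\section{The first Neumann eigenvalue of a geodesic ball}\label{app:ball}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
(i) The function $s^{n-1}f'$ vanishes at $0$ and at $R$. By \eqref{eq:ode}, its derivative has the sign of the strictly decreasing function $(n-1)s^{-2}-\lambda$. This sign must therefore change exactly once, from positive to negative. Hence $f'>0$ on $(0,R)$ and $\lambda>(n-1)\eta$. Hadamard's formula
$$
        \frac{d\lambda}{dR}\int_0^Rf^2s^{n-1}dt=\bigl((n-1)\eta-\lambda\bigr)s(R)^{n-1}
$$
shows that $\beta$ is strictly decreasing.

(ii) The function $h(t)=\tanh(t/2)$ satisfies $sh'=h$ and $(sh')'=h/s$. By \eqref{eq:ode},
$$
        s(t)\bigl(fh'-f'h\bigr)(t)=\lambda\int_0^tsfh\,dr\ge0 ,
$$
so $f/h$ is nonincreasing. At $t=R$ this identity gives
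$$
        h(R)=\lambda\int_0^Rsfh\,dr\le\frac{\lambda h(R)A}{2\pi},
$$
which is the lower bound.

For the upper bound, use the trial function $h(t)\xi$. If $a$ is the area of the disk of radius $t$, then $h(t)^2=a/(a+4\pi)$. The energy is $2\pi h(R)^2=2\pi x/(1+x)$, and the mass is
$$
        \int_0^A\frac{a\,da}{a+4\pi}=4\pi\bigl(x-\log(1+x)\bigr).
$$

(iii) Here $(s^2f')'=(2-\lambda s^2)f$ and $0\le f\le1$. Integration over $(0,R)$ gives $2\int_0^Rf\,dt\le\lambda A/4\pi$, and integration over $(0,t)$ gives $s^2f'\le2t$. Hence
$$
        \int_0^R(1-f)\,dt=\int_0^Rtf'\,dt\le\int_0^\infty\frac{2t^2}{\sinh^2t}\,dt=\frac{\pi^2}3 .
$$
It follows that $\lambda A\ge8\pi(R-\pi^2/3)$. Since $A\le\frac\pi2e^{2R}$, this proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AntunesFreitas}
P. R. S. Antunes and P. Freitas,
\emph{Numerical optimization of low eigenvalues of the Dirichlet and Neumann Laplacians},
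J. Optim. Theory Appl. \textbf{154} (2012), 235--257.

\bibitem{AB1993}
M. S. Ashbaugh and R. D. Benguria,
\emph{Universal bounds for the low eigenvalues of Neumann Laplacians in $N$ dimensions},
SIAM J. Math. Anal. \textbf{24} (1993), 557--570.

\bibitem{AB1995}
M. S. Ashbaugh and R. D. Benguria,
\emph{Sharp upper bound to the first nonzero Neumann eigenvalue for bounded domains in spaces of constant curvature},
J. London Math. Soc. (2) \textbf{52} (1995), 402--416.

\bibitem{BucurHenrot}
D. Bucur and A. Henrot,
\emph{Maximization of the second non-trivial Neumann eigenvalue},
Acta Math. \textbf{222} (2019), 337--361.

\bibitem{BMN}
D. Bucur, E. Martinet and M. Nahon,
\emph{Sharp inequalities for Neumann eigenvalues on the sphere},
arXiv:2208.11413, 2022.

\bibitem{BMO}
D. Bucur, E. Martinet and E. Oudet,
\emph{Maximization of Neumann eigenvalues},
Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No. 19.

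\bibitem{Chavel}
I. Chavel,
\emph{Eigenvalues in Riemannian Geometry},
Academic Press, Orlando, FL, 1984.

\bibitem{ColboisElSoufi}
B. Colbois and A. El Soufi,
\emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'},
Ann. Global Anal. Geom. \textbf{24} (2003), 337--349.

\bibitem{ColboisMaerten}
B. Colbois and D. Maerten,
\emph{Eigenvalues estimate for the Neumann problem of a bounded domain},
J. Geom. Anal. \textbf{18} (2008), 1022--1032.

\bibitem{DaiZhao}
G. Dai and L. Zhao,
\emph{P\'olya's conjecture for hyperbolic balls and Berezin--Li--Yau type inequalities},
arXiv:2611.13910, 2026.

\bibitem{ElSoufiIlias}
A. El Soufi and S. Ilias,
\emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme},
Math. Ann. \textbf{275} (1986), 257--267.

\bibitem{FraserSchoen}
A. Fraser and R. Schoen,
\emph{Some results on higher eigenvalue optimization},
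Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 151.

\bibitem{FreitasLaugesen}
P. Freitas and R. S. Laugesen,
\emph{Two balls maximize the third Neumann eigenvalue in hyperbolic space},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 1325--1355.

\bibitem{GNP}
A. Girouard, N. Nadirashvili and I. Polterovich,
\emph{Maximization of the second positive Neumann eigenvalue for planar domains},
J. Differential Geom. \textbf{83} (2009), 637--661.

\bibitem{GP}
A. Girouard and I. Polterovich,
\emph{On the Hersch--Payne--Schiffer inequalities for Steklov eigenvalues},
Funct. Anal. Appl. \textbf{44} (2010), 106--117.

\bibitem{HeLiTang}
Y. He, Y. Li and Q. Tang,
\emph{A proof of the Ashbaugh--Benguria conjecture for reciprocal sums of Neumann eigenvalues},
arXiv:2606.08271, 2026.

\bibitem{HPS}
J. Hersch, L. E. Payne and M. M. Schiffer,
\emph{Some inequalities for Stekloff eigenvalues},
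Arch. Rational Mech. Anal. \textbf{57} (1975), 99--114.

\bibitem{KNPP}
M. Karpukhin, N. Nadirashvili, A. V. Penskoi and I. Polterovich,
\emph{An isoperimetric inequality for Laplace eigenvalues on the sphere},
J. Differential Geom. \textbf{118} (2021), 313--333.

\bibitem{Korevaar}
N. Korevaar,
\emph{Upper bounds for eigenvalues of conformal metrics},
J. Differential Geom. \textbf{37} (1993), 73--93.

\bibitem{LiWang}
Y. Li and Z. Wang,
\emph{Spectral and geometric stability for the reciprocal sum of Neumann eigenvalues},
arXiv:2607.19008, 2026.

\bibitem{Meng}
Y. Meng,
\emph{Coupled reciprocal-sum inequalities for Neumann eigenvalues in rank-one symmetric spaces},
arXiv:2610.19837, 2026.

\bibitem{Polya}
G. P\'olya,
\emph{On the eigenvalues of vibrating membranes},
Proc. London Math. Soc. (3) \textbf{11} (1961), 419--433.

\bibitem{Strichartz}
R. S. Strichartz,
\emph{Estimates for sums of eigenvalues for domains in homogeneous spaces},
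J. Funct. Anal. \textbf{137} (1996), 152--190.

\bibitem{Szego}
G. Szeg\H{o},
\emph{Inequalities for certain eigenvalues of a membrane of given area},
J. Rational Mech. Anal. \textbf{3} (1954), 343--356.

\bibitem{Weinberger}
H. F. Weinberger,
\emph{An isoperimetric inequality for the $N$-dimensional free membrane problem},
J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\bibitem{Witten}
E. Witten,
\emph{Some exact multipseudoparticle solutions of classical Yang--Mills theory},
Phys. Rev. Lett. \textbf{38} (1977), 121--124.

\bibitem{XiaWang}
C. Xia and Q. Wang,
\emph{On a conjecture of Ashbaugh and Benguria about lower eigenvalues of the Neumann Laplacian},
Math. Ann. \textbf{385} (2023), 863--879.

\bibitem{Xu}
Y. Xu,
\emph{The first nonzero eigenvalue of Neumann problem on Riemannian manifolds},
J. Geom. Anal. \textbf{5} (1995), 151--165.

\bibitem{YouZhang}
J. You and H. Zhang,
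\emph{Reciprocal sums of Neumann eigenvalues in non-Euclidean space forms},
arXiv:2606.27848, 2026.

\end{thebibliography}
\end{document}
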